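\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\Fb{{\mathbb F}}
\newcommand\Nats{{\mathbb N}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Bc{{\mathcal B}}
\newcommand\Cc{{\mathcal C}}
\newcommand\At{{\widetilde A}}
\newcommand\rk{{\mathrm r}}
\DeclareMathOperator*{\bigfree}{\text{\Large$*$}}

\begin{document}

\title[A rank for limits of free group factors]
{A rank for non-separable limits of free group factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every II$_1$ factor of density $\aleph_1$ a function
$\omega_1\to[0,\infty]$, defined up to agreement on a club. It is additive
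under free products and is divided by $t$ under rescaling by $t$. Every
function occurs for a factor that is an increasing union of freely
complemented copies of $L\Fb_\infty$. In particular, there is such a group
factor with trivial fundamental group and pairwise non-isomorphic free
powers, although all of its abelian subalgebras are separable. Whether this
rank classifies the group factors in our family is independent of ZFC: it
does under Martin's axiom for $\aleph_1$, and it does not under the
continuum hypothesis. In the other direction, every almost free II$_1$
factor of singular density is a free group factor.
\end{abstract}

\maketitle

\section{Introduction}

Ever since Murray and von Neumann \cite{MvN} introduced the factors
$L\Fb_n$, one has asked how much of the rank of a free product survives in
its von Neumann algebra. Dykema \cite{IFGF} and R\u adulescu \cite{Rad}
extended the rank to a real parameter obeying
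\[
 (L\Fb_r)^t\cong L\Fb_{1+\frac{r-1}{t^2}}
 \qquad\text{and}\qquad
 L\Fb_r*L\Fb_{r'}\cong L\Fb_{r+r'}.
\]
In 2026, OpenAI \cite{OAI} proved that this parameter is not an invariant:
$L\Fb_r\cong L\Fb_\infty$ for every $r>1$ (see also \cite{Shl}). We write
$F=L\Fb_\infty$ for this single separable factor.

A rank does survive in the non-separable setting. Boutonnet, Drimbe, Ioana
and Popa \cite{BDIP} distinguished the free powers $A^{*n}$ of a
non-separable diffuse abelian algebra $A$ by their \emph{sans-rank}, which
measures the singular, purely non-separable abelian subalgebras of a factor.
Dykema and Zhao \cite{DZ} placed these free powers in a family
$\mathcal F_{s,r}(A)$ closed under rescalings and free products. For related
results on factors without separable masas, see \cite{UF}. All of these
results rest on the presence of non-separable abelian subalgebras. Our aim is
to find a rank that needs no such subalgebras, and that can be seen on
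factors assembled entirely from the standard inclusion $F\subset F*F$.

\begin{defi}\label{def:tel}
A II$_1$ factor $M$ is a \emph{free telescope} if it is the union of an
increasing chain $(N_\nu)_{\nu<\omega_1}$ of copies of $F$ such that each
$N_\nu$ is freely complemented in $M$, and is freely complemented by a copy
of $F$ in $N_\mu$ for every $\mu>\nu$.
\end{defi}

\begin{rem}
The basic example is $L\Fb_{\aleph_1}$. Any two free telescopes look alike
at every separable stage, since an isomorphism between members of their
chains extends to any two later members. The chain is not required to be
continuous at limit ordinals.
\end{rem}

\begin{rem}
Every abelian subalgebra of a free telescope is separable
(Lemma~\ref{lem:sep}), so its sans-rank is zero.
\end{rem}

For a tracial von Neumann algebra $M$ of density at most $\aleph_1$, we
define a function $\rk_M:\omega_1\to[0,\infty]$, up to agreement on a club
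(Definition~\ref{def:rank}). It measures the masas of separable subalgebras
that cease to be maximal abelian in $M$. We prove the formulas
\begin{equation}\label{eq:formulas}
 \rk_{M^t}=t^{-1}\rk_M \qquad\text{and}\qquad \rk_{M*N}=\rk_M+\rk_N ,
\end{equation}
the first for II$_1$ factors. On $\mathcal F_{s,r}(A)$ the function is
constant and equals the sans-rank.

Our main result, Theorem~\ref{thm:main}, is that \emph{every} function
$\omega_1\to[0,\infty]$ is the rank of a free telescope. So there are
$2^{\aleph_1}$ pairwise non-isomorphic free telescopes, and among them is a
group factor $M$ for which
\begin{equation}\label{eq:powers}
 (M^{*n})^t\cong(M^{*m})^s \quad\Longrightarrow\quad \frac nt=\frac ms .
\end{equation}
In particular, $M$ has trivial fundamental group, and the analogue for $M$
of the free group factor problem has a negative answer.

The building blocks are explicit group factors $\Mc_S$, indexed by sets $S$
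of countable limit ordinals, whose rank is the indicator function of $S$. In
view of \eqref{eq:formulas}, one expects the addition formula
\begin{equation}\label{eq:add}
 \Mc_S*\Mc_{S'}\cong\Mc_{S\cup S'}\qquad\text{whenever }S\cap S'=\emptyset .
\end{equation}
We show that \eqref{eq:add} is independent of ZFC, as is the statement that
the rank classifies the countable free products of the $\Mc_S$
(Theorems~\ref{thm:MA} and~\ref{thm:CH}). Finally, we prove that at a
singular density, local freeness does force a factor to be a free group
factor (Theorem~\ref{thm:singular}). Our methods are specific to the
non-separable case. They do not decide separable recognition problems, such
as whether finite index subfactors of $F$ are isomorphic to $F$.

The way we count masas is modelled on the sans-rank of \cite{BDIP}. The use
of filtrations modulo clubs and of ladder systems comes from the theory of
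almost free abelian groups, in particular Eklof's $\Gamma$-invariant and his
work on $\omega_1$-separable groups \cite{Ek,EM}. Farah and Katsura
\cite{FK} used set-theoretic methods to construct many non-separable
hyperfinite factors. The proof of Theorem~\ref{thm:singular} adapts the
argument of Shelah \cite{Sh} and Hodges \cite{Ho}. None of our proofs depends
on \cite{OAI}.

\section{Background and Notation}

\subsection{Tracial algebras and density}
All von Neumann algebras carry a normal faithful tracial state $\tau$, and
all isomorphisms preserve it. The \emph{density} of $M$ is the least infinite
cardinal $\kappa$ such that $M$ is generated by at most $\kappa$ elements.
Every element of $W^*(X)$ lies in $W^*(X_0)$ for some countable
$X_0\subset X$. Hence the union of an increasing chain of von Neumann
subalgebras, indexed by a regular uncountable cardinal, is a von Neumann
algebra. A \emph{basis} of $M$ is a generating set of $*$-free Haar
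unitaries. A subalgebra $N\subset M$ is \emph{freely complemented} if $M=N*Q$
for some subalgebra $Q$.

We use one computation from \cite{FDIM}:
\begin{equation}\label{eq:absorb}
 A*F\cong F\qquad\text{for every separable abelian tracial algebra }A.
\end{equation}

\subsection{Clubs and filtrations}
See \cite{Jech} for clubs, stationary sets and Fodor's lemma. We write
$\Lambda$ for the club of non-zero countable limit ordinals. Let $\kappa$ be
regular and uncountable, and let $M$ have density at most $\kappa$. A
\emph{filtration} of length $\kappa$ is an increasing chain
$(M_\alpha)_{\alpha<\kappa}$ of subalgebras of density less than $\kappa$,
with union $M$, such that $M_\alpha=W^*(\bigcup_{\gamma<\alpha}M_\gamma)$ for
limit $\alpha$. Each member of one filtration is contained in a member of any
other, so any two filtrations agree on a club. Unless we say otherwise,
$\kappa=\omega_1$.

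\subsection{Intertwining}
We need Popa's intertwining theorem \cite[Theorem~2.1 and
Corollary~2.3]{Po06}, applied to several subalgebras at once as in the proof
of \cite[Theorem~4.3]{IPP}.

\begin{thm}\label{thm:popa}
Let $N$ be a separable tracial algebra, let $N_i\subset N$ be countably many
subalgebras, and let $B\subset qNq$ be abelian. Then one of the following
holds.
\begin{enumerate}[(i)]
\item There is a net of unitaries $u_k\in B$ with
$\|E_{N_i}(xu_ky)\|_2\to0$ for all $i$ and all $x,y\in N$.
\item For some $i$ there are projections $e\in B$ and $g\in N_i$, a normal
unital $*$-homomorphism $\phi:Be\to gN_ig$, and a non-zero partial isometry
$v\in gNe$ with $\phi(b)v=vb$ for all $b\in Be$.
\end{enumerate}
\end{thm}

\subsection{Free products}
The next lemma is well known \cite{Po83,IPP}. We include the short proof.

\begin{lemma}\label{lem:mix}
Let $M=\bigfree_iM_i$, and let $B\subset eM_ie$ be diffuse, with $e\neq0$.
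\begin{enumerate}[(a)]
\item If $v\in M$ satisfies $v^*v=e$ and $vBv^*\subset M_j$, then $j=i$ and
$v\in M_i$.
\item We have $B'\cap eMe\subset M_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take unitaries $u_k\in B$ tending weakly to $0$. For all $x,y\in M$,
\[
 \|E_{M_j}(xu_ky)-\delta_{ij}E_{M_i}(x)u_kE_{M_i}(y)\|_2\to0 .
\]
It suffices to check this for $x=x'a$ and $y=by'$, where $a,b\in M_i$, and
$x'$ and $y'$ are possibly empty reduced words that do not end, respectively
begin, in $M_i$. Then $\tau(au_kb)\to0$, and the reduced word
$x'(au_kb-\tau(au_kb))y'$ is orthogonal to $M_j$ unless $x'=y'=1$ and $i=j$.

Taking $x=v$ and $y=v^*$ gives
$\|v\|_2\le\delta_{ij}\|E_{M_i}(v)\|_2$, which proves (a). For (b), apply (a)
to the unitaries of $B'\cap eMe$.
\end{proof}

\begin{lemma}\label{lem:sep}
Every abelian subalgebra of a corner of a free telescope is separable.
\end{lemma}

\begin{proof}
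The atomic part is separable, so let $B\subset eMe$ be diffuse and abelian.
It has a separable diffuse subalgebra $B_0$ with unit $e$, and $B_0$ lies in
some $N_\nu$. By Lemma~\ref{lem:mix}(b), $B\subset N_\nu$.
\end{proof}

The following lemma removes amalgamation over a finite-dimensional algebra.
It is in the spirit of the free trade of Dykema and R\u adulescu \cite{DR}.

\begin{lemma}\label{lem:trade}
Let $D$ be a finite-dimensional abelian subalgebra of a tracial algebra $P$.
There are a unitary $u\in P*F$ and a copy $F'\subset P*F$ of $F$ such that
\[
 P*F=D*uPu^**F' .
\]
Consequently, for every tracial algebra $L\supset D$,
\[
 L*_D(P*F)=L*uPu^**F' .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:absorb}, write $F=D_1*F_1$ with $D_1\cong D$ and $F_1\cong F$.
The algebra $P*F$ is a factor by Lemma~\ref{lem:mix}(b), so it contains a
unitary $u$ with $uD_1u^*=D$. Conjugate the decomposition $P*F=D_1*P*F_1$ by
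$u$. The second statement follows from the identity $L*_D(D*K)=L*K$.
\end{proof}

\section{Well-definedness and properties of the rank}

We first define the rank of an inclusion $N\subset M$ of tracial algebras
with $N$ separable.

\begin{defi}
A \emph{piece} of $N$ is a diffuse masa $B$ of a non-zero corner $qNq$. We
write $1_B=q$.
\begin{enumerate}[(i)]
\item A piece $B$ is \emph{extendable} in $M$ if, for every non-zero
projection $e\in B$, the algebra $Be$ is not maximal abelian in $eMe$.
\item A \emph{link} from a piece $B$ to a piece $C$ is a non-zero partial
isometry $v\in N$ with $v^*v\in B$, $vv^*\in C$ and $vBv^*=Cvv^*$.
\item A family of pieces $(B_j)_j$ is \emph{independent} if, whenever $v$ is
a link from $B_j$ to $B_k$, we have $j=k$ and $v\in B_j$.
\end{enumerate}
We let $\rk(N\subset M)\in[0,\infty]$ be the supremum of
$\sum_j\tau(1_{B_j})$ over all independent families of extendable pieces.
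\end{defi}

\begin{rem}\label{rem:move}
Such a family can be cut and moved. For each $j$, let
$1_{B_j}=\sum_lq_{j,l}$ be a partition into non-zero projections of $B_j$,
and let $v_{j,l}\in N$ satisfy $v_{j,l}^*v_{j,l}=q_{j,l}$. Then the algebras
$v_{j,l}B_jv_{j,l}^*$ are extendable pieces with the same total trace. They
are also independent. Indeed, if $w$ is a link from the piece indexed by
$(j,l)$ to the piece indexed by $(k,m)$, then $v_{k,m}^*wv_{j,l}$ is a link
from $B_j$ to $B_k$. So $j=k$ and this link lies in $B_j$. That forces $l=m$
and $w\in v_{j,l}B_jv_{j,l}^*$.
\end{rem}

\begin{lemma}\label{lem:easy}
\begin{enumerate}[(a)]
\item If $N$ is a II$_1$ factor and $e\in N$ is a non-zero projection, then
$\rk(eNe\subset eMe)=\tau(e)^{-1}\rk(N\subset M)$.
\item Let $A\subset\At$ be abelian, with $A$ separable and diffuse. Let $1-p$
be the largest projection of $A$ with $\At(1-p)=A(1-p)$. Then
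$\rk(A\subset\At)=\tau(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), Remark~\ref{rem:move} lets us cut any family into pieces of trace at
most $\tau(e)$ and move each of them under $e$. For pieces under $e$,
extendability and links are the same for both inclusions, and the traces
differ by the factor $\tau(e)$.

For (b), the pieces of $A$ are the algebras $Ae$. Such a piece is extendable
exactly when $e\le p$. A family is independent exactly when its units are
mutually orthogonal.
\end{proof}

The next lemma is the main step towards additivity.

\begin{lemma}\label{lem:locate}
Let $N_i\subset M_i$ be countably many inclusions with $N_i$ separable, and
put $N=\bigfree_iN_i\subset M=\bigfree_iM_i$. Let $B$ be a piece of $N$ that
is extendable in $M$. Then there are an index $i$ and a non-zero partial
isometry $v\in N$ such that $v^*v\in B$ and $vBv^*$ is a piece of $N_i$ that
is extendable in $M_i$.
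\end{lemma}

\begin{proof}
Suppose that alternative (i) of Theorem~\ref{thm:popa} holds, with unitaries
$u_k\in B$. We claim that
\begin{equation}\label{eq:decay}
 \tau(\eta^*u_k\xi u_k^*)\to0\qquad\text{for all }\xi,\eta\in M\ominus N .
\end{equation}
The left side is bounded by $\|\xi\|_2\|\eta\|_2$. So we may assume that
$\xi$ and $\eta$ are reduced words whose letters lie in the spaces
$N_i\ominus\mathbb C$ and $M_i\ominus N_i$, with at least one letter of the
second kind. Write $\xi=xm\xi'$ and $\eta=yn\eta'$, where $x,y\in N$, and
$m\in M_i\ominus N_i$ and $n\in M_j\ominus N_j$ are the first letters of the
second kind. For $z\in N$ we have
\[
 E_N(\eta'^*n^*zm\xi')=\delta_{ij}E_N(\eta'^*n^*E_{N_i}(z)m\xi').
\]
Indeed, let $z$ be $1$ or a reduced word of $N$, and suppose that $i\ne j$ or
$z\notin N_i$. Absorb the end letters of $z$ into $n^*$ and $m$ when the
indices agree. The product is then a reduced word containing a letter of
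$M_i\ominus N_i$, so it is orthogonal to $N$. Taking $z=y^*u_kx$ gives
$\|E_N(\eta^*u_k\xi)\|_2\to0$, and \eqref{eq:decay} follows.

Now let $w\in B'\cap1_BM1_B$. Then $\xi=w-E_N(w)$ commutes with $B$, and
\eqref{eq:decay} with $\eta=\xi$ gives $\xi=0$. So $w\in B$, contradicting
extendability.

Thus alternative (ii) holds, for some $i$, $e$, $g$, $\phi$ and $v$. The
projection $v^*v$ commutes with $Be$, so it lies in $B$. The projection
$vv^*$ commutes with the diffuse algebra $\phi(Be)$, so it lies in $N_i$ by
Lemma~\ref{lem:mix}(b). Hence $vBv^*=\phi(Be)vv^*$ is a piece of $N_i$. It is
extendable in $M$. By Lemma~\ref{lem:mix}(b), the relative commutants of its
corners lie in $M_i$, so it is extendable in $M_i$.
\end{proof}

\begin{prop}\label{prop:additive}
In the setting of Lemma~\ref{lem:locate},
\[
 \rk(N\subset M)=\sum_i\rk(N_i\subset M_i).
\]
\end{prop}

\begin{proof}
For each $i$, take an independent family of extendable pieces for
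$N_i\subset M_i$. By Lemma~\ref{lem:mix}(b), their members are extendable
pieces for $N\subset M$. By Lemma~\ref{lem:mix}(a), the union of the families
is independent. This proves the inequality $\ge$.

Conversely, take an independent family of extendable pieces for $N\subset M$.
Lemma~\ref{lem:locate} applies to every non-zero corner of every member. By a
maximality argument, we can cut and move the family as in
Remark~\ref{rem:move} so that each member is an extendable piece for some
$N_i\subset M_i$. The members belonging to a given $i$ are independent in
$N_i$. This proves the inequality $\le$.
\end{proof}

\begin{defi}\label{def:rank}
Let $M$ be a tracial algebra of density at most $\aleph_1$, with a filtration
$(M_\alpha)_{\alpha<\omega_1}$. The \emph{rank} of $M$ is the function
\[
 \rk_M(\alpha)=\rk(M_\alpha\subset M),\qquad\alpha<\omega_1,
\]
where two functions are identified if they agree on a club.
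\end{defi}

Since two filtrations agree on a club, $\rk_M$ depends only on the
isomorphism class of $M$.

\begin{thm}\label{thm:formulas}
Let $M$ and $M^{(k)}$, $k\in\Nats$, be tracial algebras of density at most
$\aleph_1$.
\begin{enumerate}[(i)]
\item If $M$ is a II$_1$ factor and $t>0$, then $\rk_{M^t}=t^{-1}\rk_M$.
\item If $M=\bigfree_kM^{(k)}$, then $\rk_M=\sum_k\rk_{M^{(k)}}$.
\item If $M$ is separable or $M=L\Fb_{\aleph_1}$, then $\rk_M=0$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), we may assume $t\le1$ and $M^t=eMe$. Every separable subalgebra of
$M$ lies in a separable II$_1$ subfactor, and an increasing chain of II$_1$
subfactors generates a factor. So $M$ has a filtration by II$_1$ factors
$M_\alpha$ containing $e$. Apply Lemma~\ref{lem:easy}(a) to the filtration
$(eM_\alpha e)_\alpha$.

For (ii), the free product of filtrations of the $M^{(k)}$ is a filtration of
$M$, and Proposition~\ref{prop:additive} applies. In (iii), $M$ has a
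filtration by freely complemented subalgebras. These have no extendable
pieces, by Lemma~\ref{lem:mix}(b).
\end{proof}

\begin{rem}
Let $A$ be diffuse and abelian of density $\aleph_1$, and let $A(1-p)$ be its
largest separable summand. In any filtration, $A_\alpha$ is eventually
diffuse and contains $A(1-p)$. So $\rk_A=\tau(p)$ by
Lemma~\ref{lem:easy}(b). The factor $\mathcal F_{s,r}(A)$ of \cite{DZ} has
the form $(A^{*n}*L\Fb_u)^{n/s}$. Its rank is therefore the constant
$s\tau(p)$, which is its sans-rank.
\end{rem}

\section{Free telescopes of arbitrary rank}

A \emph{forest} is a partially ordered set $T$ in which the predecessors of
each node form a finite chain. Its minimal nodes are its \emph{roots}. A
\emph{branch} is an infinite maximal chain, and a \emph{tail} of a branch is
what remains after deleting a finite initial segment. For a set $\Bc$ of
branches, we extend the order to $T\cup\Bc$ by declaring $\sigma<\beta$ when
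$\sigma\in\beta$.

Let $W$ be the right-angled Coxeter group generated by involutions $a_x$,
$x\in T\cup\Bc$, where $a_x$ and $a_y$ commute when $x$ and $y$ are
comparable. Every subset of the generators generates a retract of $W$, with
the corresponding presentation. For a branch $\beta$, the algebra
\[
 A_\beta=W^*(a_\sigma:\sigma\in\beta)
\]
is thus separable, diffuse and abelian.

\begin{defi}
A \emph{marked forest} is a non-empty forest $T$ with a set $\Bc$ of
branches, called marked, and a non-zero projection $p_\beta\in A_\beta$ for
each $\beta\in\Bc$. Let $F_\sigma$, $\sigma\in T$, be copies of $F$. We
define
\[
 \Mc(T,\Bc)\subset LW*\bigfree_{\sigma\in T}F_\sigma
\]
to be the algebra generated by the $a_\sigma$ and $F_\sigma$ for
$\sigma\in T$, and the $p_\beta a_\beta$ for $\beta\in\Bc$.
\end{defi}

This is a II$_1$ factor by Lemma~\ref{lem:mix}(b). It is a group factor when
every $p_\beta$ equals $1$. For $\beta\in\Bc$, put
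\[
 \At_\beta=W^*(A_\beta,p_\beta a_\beta)
 \cong A_\beta(1-p_\beta)\oplus(A_\beta p_\beta\otimes\mathbb C^2),
\]
and put $\At_\beta=A_\beta$ for an unmarked branch. A \emph{subsystem}
$(T_0,\Bc_0)$ consists of a set $T_0\subset T$ closed under predecessors and
a set $\Bc_0\subset\Bc$ of branches contained in $T_0$. It gives a subalgebra
$\Mc(T_0,\Bc_0)\subset\Mc(T,\Bc)$.

A \emph{cut} is a set $C\subset T$ that contains the roots and meets each
marked branch in a finite set. For $x\in T\cup\Bc$, let $c(x)$ be the largest
element of $C$ with $c(x)\le x$. For $c\in C$, define a subsystem by
\[
 T^c=\{\sigma\in T:\sigma<c\text{ or }c(\sigma)=c\},\qquad
 \Bc^c=\{\beta\in\Bc:c(\beta)=c\}.
\]
Let $P_c$ be generated by the $a_\sigma$, $\sigma\in T^c$, and the
$p_\beta a_\beta$, $\beta\in\Bc^c$. It contains the finite-dimensional
abelian algebra $D_c=W^*(a_\sigma:\sigma<c)$. Note that
\begin{equation}\label{eq:Pc}
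 \Mc(T^c,\Bc^c)=P_c*\bigfree_{\sigma\in T^c}F_\sigma .
\end{equation}

\begin{lemma}\label{lem:cut}
For every cut $C$, there are unitaries $u_c$ and copies $F'_\sigma$ of $F$
such that
\[
 \Mc(T,\Bc)=\Big(\bigfree_{c\in C}u_cP_cu_c^*\Big)*
 \Big(\bigfree_{\sigma\in T}F'_\sigma\Big).
\]
Here $u_c=1$ if $c$ is a root, and $F'_\sigma=F_\sigma$ if $\sigma$ is a root
or $\sigma\notin C$. For every other $c\in C$, we may take for $(u_c,F'_c)$
any pair given by Lemma~\ref{lem:trade} for
$D_c\subset P_c\subset P_c*F_c$.
\end{lemma}

\begin{proof}
Choose a well-ordering $\prec$ of $C$ that extends the forest order. Put
$V_c=T^c\cup\Bc^c$ and $U_c=\bigcup_{d\prec c}V_d$. If $V_d$ contains an
element $\ge c$, then $d\ge c$. So $U_c$ contains no element $\ge c$. It does
contain every $\sigma<c$. Every element of $V_c$ is either $<c$ or $\ge c$,
and therefore
\[
 U_c\cap V_c=\{\sigma:\sigma<c\}.
\]
An element comparable with some $x\ge c$ is comparable with $c$. Hence no
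element of $V_c\setminus U_c$ is comparable with an element of
$U_c\setminus V_c$. The subgroup of $W$ corresponding to $U_c\cup V_c$ is
thus the amalgamated free product of those corresponding to $U_c$ and $V_c$,
over the one corresponding to $U_c\cap V_c$.

Let $L_c$ be generated by the $P_d$ and $F_d$ with $d\prec c$. We have shown
that $D_c\subset L_c$, and that $L_c$ and $P_c*F_c$ are free over $D_c$. By
Lemma~\ref{lem:trade}, or trivially if $c$ is a root,
\[
 W^*(L_c,P_c,F_c)=L_c*u_cP_cu_c^**F'_c .
\]
By transfinite induction, the algebras $u_cP_cu_c^*$ and $F'_c$, $c\in C$,
are free and generate the same algebra as the $P_c$ and $F_c$, $c\in C$. The
remaining algebras $F_\sigma$, $\sigma\notin C$, are free from it and from
one another.
\end{proof}

We can now say exactly which of these factors are free group factors. Say
that $\Bc$ \emph{has disjoint tails} if one can choose a tail of each of its
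members so that the chosen tails are pairwise disjoint. Distinct branches
have finite intersection, so every countable set of branches has disjoint
tails.

\begin{thm}\label{thm:free}
The factor $\Mc(T,\Bc)$ has a basis if and only if $\Bc$ has disjoint tails.
In that case it is isomorphic to $L\Fb_\kappa$, where
$\kappa=\max(|T|,\aleph_0)$.
\end{thm}

\begin{proof}
Suppose that disjoint tails are given. Let $C$ consist of the first node of
each tail and of all nodes lying in no tail. This is a cut, and each $P_c$ is
either some $\At_\beta$ or a finite-dimensional abelian algebra. By
\eqref{eq:absorb}, $P_c*F\cong F$. Lemma~\ref{lem:cut} now shows that
$\Mc(T,\Bc)$ is a free product of $|T|$ copies of $F$.

Conversely, let $X$ be a basis. Call a subsystem \emph{matched} if its
algebra is generated by a subset of $X$. Unions of matched subsystems are
matched. By alternately enlarging a countable subsystem and a countable
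subset of $X$, we see that every countable subsystem lies in a countable
matched one. So $(T,\Bc)$ is the union of a continuous increasing chain of
matched subsystems $(T_\xi,\Bc_\xi)$ that starts with the empty one and adds
countably many nodes and branches at each step.

Suppose that $\beta\in\Bc$ is contained in $T_\xi$. Then $p_\beta a_\beta$
commutes with the diffuse subalgebra $A_\beta$ of $\Mc(T_\xi,\Bc_\xi)$, which
is freely complemented. By Lemma~\ref{lem:mix}(b),
$p_\beta a_\beta\in\Mc(T_\xi,\Bc_\xi)$. It would be orthogonal to this
algebra if $\beta\notin\Bc_\xi$, so $\beta\in\Bc_\xi$.

Each of the countably many branches in $\Bc_{\xi+1}\setminus\Bc_\xi$
therefore has a tail in $T_{\xi+1}\setminus T_\xi$. Shortening these tails
makes them disjoint.
\end{proof}

\begin{prop}\label{prop:compl}
Let $(T_0,\Bc_0)$ be a subsystem such that every marked branch contained in
$T_0$ belongs to $\Bc_0$. Then $\Mc(T_0,\Bc_0)$ is freely complemented in
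$\Mc(T,\Bc)$. If $T$ and $\Bc$ are countable and $T_0\neq T$, the complement
can be taken isomorphic to $F$.
\end{prop}

\begin{proof}
Let $C$ consist of the roots of $T$ and the minimal nodes of
$T\setminus T_0$. It meets each branch at most twice. The algebra
$\Mc(T_0,\Bc_0)$ is generated by the $P_c$ for roots $c\in T_0$ and the
$F_\sigma$ for $\sigma\in T_0$. These are among the terms in
Lemma~\ref{lem:cut}, and the other terms give a free complement. In the
countable case, $P_c*F\cong F$ for every $c$, by \eqref{eq:Pc} and
Theorem~\ref{thm:free}. So the complement is isomorphic to $F$.
\end{proof}

Now let $T$ be the forest of non-empty finite strictly increasing sequences
of countable ordinals, ordered by extension. Let $T_\nu$ be the countable set
of sequences with all entries less than $\nu$. For each $\alpha\in\Lambda$,
fix a \emph{ladder}, that is, a strictly increasing sequence
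$(\eta_\alpha(n))_{n\in\Nats}$ with supremum $\alpha$. Its finite initial
segments form a branch $\beta_\alpha$, and
\begin{equation}\label{eq:ladder}
 \beta_\alpha\subset T_\nu\quad\Longleftrightarrow\quad\alpha\le\nu .
\end{equation}
We write $A_\alpha$ and $\At_\alpha$ for $A_{\beta_\alpha}$ and
$\At_{\beta_\alpha}$.

\begin{defi}
For $f:\Lambda\to[0,1]$, let $\Bc=\{\beta_\alpha:f(\alpha)>0\}$, and mark
each $\beta_\alpha\in\Bc$ with a projection of trace $f(\alpha)$. We put
$\Mc_f=\Mc(T,\Bc)$. For $S\subset\Lambda$, we write $\Mc_S$ for the group
factor $\Mc_{1_S}$.
\end{defi}

The \emph{standard filtration} of $\Mc_f$ is
\[
 M_\alpha=\Mc(T_\alpha,\{\beta_\gamma\in\Bc:\gamma<\alpha\}).
\]
At a limit $\alpha$, it contains all of $A_\alpha$ but not yet the generator
attached to $\beta_\alpha$.

\begin{lemma}\label{lem:stage}
For every $\alpha\in\Lambda$, there are subalgebras $R$ and $Q$ such that
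\[
 M_\alpha=A_\alpha*R\qquad\text{and}\qquad\Mc_f=\At_\alpha*R*Q .
\]
\end{lemma}

\begin{proof}
Let $C$ consist of the roots, the minimal nodes of $T\setminus\beta_\alpha$,
and the minimal nodes of $T\setminus T_\alpha$. It meets each branch at most
three times. Apply Lemma~\ref{lem:cut} to $\Mc_f$ with the cut $C$, and to
$M_\alpha$ with the cut $C\cap T_\alpha$.

Let $c_0$ be the root of $\beta_\alpha$. Then $T^{c_0}=\beta_\alpha$, so the
term belonging to $c_0$ is $\At_\alpha$ in the first decomposition and
$A_\alpha$ in the second. For any other $c\in C\cap T_\alpha$, we have
$T^c\subset T_\alpha$. By \eqref{eq:ladder}, every branch in $\Bc^c$ is then
of the form $\beta_\gamma$ with $\gamma<\alpha$. So $P_c$ is the same algebra
in both decompositions, and we may use the same $u_c$ and $F'_c$.

Let $R$ be the free product of the terms of the second decomposition other
than $A_\alpha$. Let $Q$ be the free product of the terms of the first that
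are indexed by nodes outside $T_\alpha$.
\end{proof}

\begin{thm}\label{thm:main}
For every $f:\omega_1\to[0,\infty]$, there is a free telescope $M$ with
$\rk_M=f$. If the finite values of $f$ are integers, $M$ can be taken to be a
group factor. Moreover:
\begin{enumerate}[(i)]
\item if $\{\alpha:0<f(\alpha)<\infty\}$ is stationary, then $M$ has trivial
fundamental group and satisfies \eqref{eq:powers} for all
$1\le n,m\le\infty$ and $s,t>0$;
\item there are $2^{\aleph_1}$ free telescopes of the form $\Mc_S$, no two of
which are stably isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\Lambda$ is a club, only the values of $f$ on $\Lambda$ matter. First
let $f\le1$. By Lemma~\ref{lem:stage}, Proposition~\ref{prop:additive} and
Lemma~\ref{lem:easy}(b), for $\alpha\in\Lambda$ we have
\[
 \rk(M_\alpha\subset\Mc_f)
 =\rk(A_\alpha\subset\At_\alpha)+\rk(R\subset R)+\rk(\mathbb C\subset Q)
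 =f(\alpha).
\]
To see that $\Mc_f$ is a free telescope, put
\[
 N_\nu=\Mc(T_\nu,\{\beta_\gamma\in\Bc:\gamma\le\nu\}),
 \qquad1\le\nu<\omega_1 .
\]
Each $N_\nu$ is isomorphic to $F$ by Theorem~\ref{thm:free}. By
\eqref{eq:ladder} and Proposition~\ref{prop:compl}, it is freely complemented
in $\Mc_f$, and by a copy of $F$ in each later $N_\mu$.

For general $f$, put $f_k=\min(1,\max(0,f-k))$ for $k\ge0$, so that
$f=\sum_kf_k$. Let $M=\bigfree_k\Mc_{f_k}$. It has rank $f$ by
Theorem~\ref{thm:formulas}, and the free product of the chains shows that it
is a free telescope. If the finite values of $f$ are integers, then each
$f_k$ is an indicator function.

For (i), an isomorphism $(M^{*n})^t\cong(M^{*m})^s$ gives $(n/t)f=(m/s)f$ on
a club. This club contains a point where $0<f<\infty$, so $n/t=m/s$. The case
$n=m=1$ gives the statement about the fundamental group.

For (ii), partition $\Lambda$ into $\aleph_1$ stationary sets
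\cite[Chapter~8]{Jech}, and let $S$ range over the unions of members of the
partition. Two different unions differ on a stationary set, so their
indicator functions are not proportional on any club.
\end{proof}

\begin{rem}\label{rem:stationary}
We have $\Mc_S\cong L\Fb_{\aleph_1}$ if and only if $S$ is non-stationary.
One direction follows from the rank. For the other, let $E$ be a club
containing $0$ and disjoint from $S$. Each $\alpha\in S$ lies between two
consecutive points of $E$, and so does a final segment of its ladder. Each of
these intervals is countable, so $\{\beta_\alpha:\alpha\in S\}$ has disjoint
tails, and Theorem~\ref{thm:free} applies.
\end{rem}

\section{More results and applications}

We next ask whether the rank is a complete invariant. We use two results on
$\omega_1$ that go back to Devlin and Shelah \cite{DS}; see also
\cite[Chapter~VI]{EM}. Here $\mathrm{MA}_{\aleph_1}$ denotes Martin's axiom
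for $\aleph_1$ dense sets.

\begin{thm}\label{thm:DS}
\begin{enumerate}[(a)]
\item Assume $\mathrm{MA}_{\aleph_1}$. For every $S\subset\Lambda$ and
$\ell:S\to\Nats$, there is $h:\omega_1\to\Nats$ such that, for each
$\alpha\in S$, we have $h(\eta_\alpha(n))=\ell(\alpha)$ for all but finitely
many $n$.
\item Assume $2^{\aleph_0}<2^{\aleph_1}$. Let $|Z|\le2^{\aleph_0}$ and let
$\Phi:\bigcup_{\alpha<\omega_1}Z^\alpha\to\{0,1\}$. There is
$g:\omega_1\to\{0,1\}$ such that, for every $H:\omega_1\to Z$, the set
$\{\alpha:\Phi(H|_\alpha)=g(\alpha)\}$ is stationary.
\end{enumerate}
\end{thm}

Part (b), the weak diamond principle, is usually stated for $Z=\{0,1\}$. The
version above follows by coding each $H(\xi)$ as a block of $\omega$ bits,
since $\omega\alpha=\alpha$ on a club.

\begin{thm}\label{thm:MA}
Assume $\mathrm{MA}_{\aleph_1}$. If $S\subset\Lambda$ is the disjoint union
of sets $S_l$, $l\in\Nats$, then
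\begin{equation}\label{eq:split}
 \Mc_S\cong\bigfree_{l\in\Nats}\Mc_{S_l}.
\end{equation}
Two finite or countable free products of factors of the form $\Mc_S$ are
isomorphic if and only if they have the same rank. In particular,
\eqref{eq:add} holds.
\end{thm}

\begin{proof}
Put $\ell(\alpha)=l$ for $\alpha\in S_l$, and take $h$ from
Theorem~\ref{thm:DS}(a). For a node $\sigma$, let $h(\sigma)$ be the value of
$h$ at its last entry. Let $C$ consist of the roots and of the nodes at which
$h$ differs from its value at the immediate predecessor. Then $C$ is a cut
for $\Mc_S$ and for every $\Mc_{S_l}$. If $\alpha\in S$ and
$c(\beta_\alpha)=c$, then $h$ is constant on $\beta_\alpha$ from $c$ onwards,
so $\alpha\in S_{h(c)}$.

Let $P_c$ be the algebras given by this cut for $\Mc_S$. By
Lemma~\ref{lem:cut},
\[
 \Mc_S\cong\Big(\bigfree_{c\in C}P_c\Big)*L\Fb_{\aleph_1}.
\]
For $\Mc_{S_l}$, the cut gives the same algebra $P_c$ when $h(c)=l$. When
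$h(c)\ne l$, it gives $P_c^0=W^*(a_\sigma:\sigma\in T^c)$. By \eqref{eq:Pc}
and Theorem~\ref{thm:free}, $P^0_c*L\Fb_{\aleph_1}\cong L\Fb_{\aleph_1}$.
Since $L\Fb_{\aleph_1}$ is a free product of $\aleph_1$ copies of itself, it
absorbs all the $P_c^0$ at once. Thus
\[
 \Mc_{S_l}\cong\Big(\bigfree_{c\in C,\ h(c)=l}P_c\Big)*L\Fb_{\aleph_1},
\]
and \eqref{eq:split} follows.

Every $\Mc_S$ freely absorbs $\Mc_\emptyset\cong L\Fb_{\aleph_1}$, so finite
free products may be regarded as countable ones. Suppose that
$\bigfree_k\Mc_{S_k}$ and $\bigfree_l\Mc_{S'_l}$ have the same rank. For each
$\alpha$ in some club $E\subset\Lambda$, we can then choose a bijection
\[
 \pi_\alpha:\{k:\alpha\in S_k\}\to\{l:\alpha\in S'_l\}.
\]
Put $S_{k,l}=\{\alpha\in E\cap S_k:\pi_\alpha(k)=l\}$. For fixed $k$, these
sets partition $E\cap S_k$. For fixed $l$, they partition $E\cap S'_l$. The
parts outside $E$ contribute only copies of $L\Fb_{\aleph_1}$, by
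Remark~\ref{rem:stationary}. So \eqref{eq:split} shows that both free
products are isomorphic to $\bigfree_{k,l}\Mc_{S_{k,l}}$.
\end{proof}

\begin{thm}\label{thm:CH}
Assume $2^{\aleph_0}<2^{\aleph_1}$, as holds under the continuum hypothesis.
Then there is $S\subset\Lambda$ such that
\[
 \Mc_S*\Mc_{\Lambda\setminus S}\not\cong\Mc_\Lambda ,
\]
although both factors have constant rank $1$.
\end{thm}

\begin{proof}
Let $(M_\alpha)_\alpha$ be the standard filtration of $\Mc_\Lambda$, and fix
generators $(x_\xi)_{\xi<\omega_1}$ of $\Mc_\Lambda$. For $S\subset\Lambda$,
put
\[
 K^S=\Mc_S*\Mc_{\Lambda\setminus S}\subset\Mc_\Lambda*\Mc_\Lambda .
\]
Let $(K^S_\alpha)_\alpha$ be the free product of the two standard
filtrations. The algebra $K^S_\alpha$ depends only on $S\cap\alpha$. For
$\alpha\in\Lambda$, let $A^1_\alpha$ and $A^2_\alpha$ be the two copies of
$A_\alpha$ in it. By Lemma~\ref{lem:stage}, there are $R$ and $Q$ with
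\[
 K^S_\alpha=A^1_\alpha*A^2_\alpha*R,\qquad
 K^S=\begin{cases}
 \At^1_\alpha*A^2_\alpha*R*Q,&\alpha\in S,\\
 A^1_\alpha*\At^2_\alpha*R*Q,&\alpha\notin S.
 \end{cases}
\]

Suppose that $\theta:\Mc_\Lambda\to K^S$ is an isomorphism. Call
$\alpha\in\Lambda$ \emph{good} for $(S,\theta)$ if
$M_\alpha=W^*(x_\xi:\xi<\alpha)$ and $\theta(M_\alpha)=K^S_\alpha$. The good
ordinals contain a club. We claim that for good $\alpha$,
\begin{equation}\label{eq:predict}
 \alpha\in S\iff
 \text{there is a link in $K^S_\alpha$ from $\theta(A_\alpha)$ to
 $A^1_\alpha$.}
\end{equation}
By Lemma~\ref{lem:stage}, $\theta(A_\alpha)$ is a piece of $K^S_\alpha$ that
is extendable in $K^S$. If $\alpha\in S$, then
$A^1_\alpha\subset\At^1_\alpha$ is the only one of the component inclusions
with an extendable piece, and Lemma~\ref{lem:locate} provides the link. If
$\alpha\notin S$, then $A^1_\alpha$ is maximal abelian in $K^S$ by
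Lemma~\ref{lem:mix}(b), so there is no such link.

Let $Z=\{0,1\}\times(\Mc_\Lambda*\Mc_\Lambda)$, a set of cardinality
$2^{\aleph_0}$, and put $H_{S,\theta}(\xi)=(1_S(\xi),\theta(x_\xi))$. For
good $\alpha$, the restriction $H_{S,\theta}|_\alpha$ determines $K^S_\alpha$
and $\theta|_{M_\alpha}$. By \eqref{eq:predict}, it determines $1_S(\alpha)$.
Hence there is a single function $\Phi$ such that
\[
 \Phi(H_{S,\theta}|_\alpha)=1_S(\alpha)
\]
for all pairs $(S,\theta)$ and all $\alpha$ that are good for $(S,\theta)$.

Take $g$ from Theorem~\ref{thm:DS}(b), and let
$S=\{\alpha\in\Lambda:g(\alpha)=0\}$. If an isomorphism $\theta$ existed for
this $S$, some good $\alpha$ would satisfy $g(\alpha)=1_S(\alpha)$. This
contradicts the definition of $S$.
\end{proof}

Both $\mathrm{MA}_{\aleph_1}$ and the continuum hypothesis are consistent
relative to ZFC. So Theorems~\ref{thm:MA} and~\ref{thm:CH} give the
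independence results stated in the introduction.

The rest of this section concerns larger densities.

\begin{defi}
A II$_1$ factor $M$ of uncountable density $\kappa$ is \emph{almost free} if,
for each infinite cardinal $\lambda<\kappa$, there is a family $\Cc_\lambda$
of subalgebras isomorphic to $L\Fb_\lambda$ such that:
\begin{enumerate}[(i)]
\item every subset of $M$ of cardinality at most $\lambda$ lies in a member
of $\Cc_\lambda$;
\item every non-empty increasing chain of at most $\lambda$ members of
$\Cc_\lambda$ generates a member of $\Cc_\lambda$.
\end{enumerate}
\end{defi}

Every $\Mc_f$ is almost free, as one sees from its countable subsystems.
Recall that $E\subset\kappa$ is \emph{non-reflecting} if $E\cap\gamma$ is
non-stationary in $\gamma$ for every $\gamma<\kappa$ of uncountable
cofinality.

\begin{prop}
Let $\kappa$ be a regular uncountable cardinal with a non-reflecting
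stationary set $E$ of ordinals of cofinality $\omega$. Then there is an
almost free group factor of density $\kappa$ that is not a free group factor.
\end{prop}

By Jensen's work \cite{Jen}, the hypothesis holds for every successor
cardinal in the constructible universe.

\begin{proof}
Let $T$ be the forest of non-empty finite strictly increasing sequences in
$\kappa$. Choose a ladder for each $\alpha\in E$, and mark the resulting
branches with $p_\beta=1$. Given a tail of each marked branch, send $\alpha$
to the last entry of the first node of its tail. By Fodor's lemma, this map
is constant on a set of cardinality $\kappa$. There are fewer than $\kappa$
nodes with a given last entry, so two of the tails meet. By
Theorem~\ref{thm:free}, $\Mc(T,\Bc)$ is not a free group factor.

We claim that for $\delta<\gamma<\kappa$, the ladders of the ordinals in
$E\cap(\delta,\gamma]$ have pairwise disjoint final segments lying above
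$\delta$. We use induction on $\gamma$, and the successor step is trivial.
For limit $\gamma$, choose a continuous increasing sequence $(\gamma_i)$
cofinal in $\gamma$, with $\gamma_0=\delta$ and $\gamma_i\notin E$ for limit
$i$. Apply the inductive hypothesis to each interval
$(\gamma_i,\gamma_{i+1}]$. If $\gamma\in E$, its ladder meets each of the
other ladders in a finite set, so we can shorten their final segments to
avoid it. This proves the claim.

Since $\kappa$ is regular, any set of fewer than $\kappa$ marked branches
therefore has disjoint tails. By Theorem~\ref{thm:free}, we may take for
$\Cc_\lambda$ the algebras of the subsystems with $|T_0|=\lambda$ and
$|\Bc_0|\le\lambda$.
\end{proof}

At singular cardinals there are no such examples.

\begin{thm}\label{thm:singular}
An almost free II$_1$ factor $M$ of singular density $\kappa$ is isomorphic
to $L\Fb_\kappa$.
\end{thm}

\begin{proof}
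For infinite $\lambda<\kappa$, consider the following game $G_\lambda$. In
round $n\ge0$, player I chooses a set $Z_n\subset M$ with $|Z_n|\le\lambda$.
Player II replies with a subalgebra $N_n\cong L\Fb_\lambda$ containing $Z_n$.
For $n\ge1$, we require $N_n=N_{n-1}*W^*(Y)$ for some set $Y$ of $*$-free
Haar unitaries. Player II wins if she can move in every round.

\emph{Step 1. Player II has a winning strategy.}
Otherwise, by the Gale--Stewart theorem, player I has one. We build a
continuous increasing chain $(K_\xi)_{\xi<\lambda^+}$ of subalgebras of
density at most $\lambda$. At the same time, we build an increasing chain
$K'_\xi\in\Cc_{\lambda^+}$ with $K_\xi\subset K'_\xi$, and we choose
generators $(z_{\xi,\zeta})_{\zeta<\lambda^+}$ of $K'_\xi$. We require that
$K_{\xi+1}$ contain
\begin{itemize}
\item the elements $z_{\zeta,\zeta'}$ with $\zeta,\zeta'\le\xi$, and
\item the reply of I's strategy to each legal finite sequence, possibly
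empty, of moves of II taken from $\{K_\zeta:\zeta\le\xi\}$.
\end{itemize}
These are at most $\lambda$ elements, so the construction is possible.

The two chains have the same union, which thus belongs to $\Cc_{\lambda^+}$
and has a basis $(y_\zeta)_{\zeta<\lambda^+}$. Two filtrations agree on a
club, so we can choose $\lambda\le\xi_0<\xi_1<\cdots$ with
$K_{\xi_n}=W^*(y_\zeta:\zeta<\xi_n)$. Player II defeats the strategy by
playing $K_{\xi_n}$ in round $n$. This is a contradiction.

\emph{Step 2. Construction of a basis.}
Let $\mu$ be the cofinality of $\kappa$. Choose a continuous increasing
sequence of cardinals $(\kappa_i)_{i<\mu}$ below $\kappa$, with supremum
$\kappa$ and $\kappa_0>\mu$. Fix generators $(g_\xi)_{\xi<\kappa}$ of $M$.

We play all the games $G_{\kappa_i}$ at once, with II following winning
strategies. Let $N^n_i$ be her move in round $n$ of $G_{\kappa_i}$. By the
rules, we can choose bases
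\[
 X^n_i=\{x^n_{i,\xi}:\xi<\kappa_i\}
\]
of the $N^n_i$ that increase with $n$. Player I opens with
$Z^0_i=\{g_\xi:\xi<\kappa_i\}$ and continues with
\[
 Z^{n+1}_i=\{x^n_{j,\xi}:j<\mu,\ \xi<\min(\kappa_i,\kappa_j)\}\cup Y^n_i .
\]
Here $Y^0_i=\emptyset$. For $n\ge1$, the set $Y^n_i$ is a subset of
$X^n_{i+1}$ of cardinality at most $\kappa_i$ with
$N^{n-1}_i\subset W^*(Y^n_i)$. It exists because
$X^{n-1}_i\subset Z^n_{i+1}\subset N^n_{i+1}$.

Let $N_i$ be generated by the $N^n_i$, $n\ge0$. It has the basis
$X_i=\bigcup_nX^n_i$. By the choice of the sets $Z^n_i$, the algebras $N_i$
increase with $i$ and generate $M$. The chain is continuous: if $j$ is a
limit and $\xi<\kappa_j$, then $\xi<\kappa_i$ for some $i<j$, and so
$x^n_{j,\xi}\in N_i$.

Finally, $N_i$ is generated by the subset $\bigcup_nY^n_i$ of $X_{i+1}$.
Hence every basis of $N_i$ extends to a basis of $N_{i+1}$. By transfinite
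induction, $M$ has a basis, and it has cardinality $\kappa$.
\end{proof}

\end{document}
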